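\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ui}{\underline{i}}
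\newcommand{\uj}{\underline{j}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Bases and resolutions in arbitrary characteristic]{Bases and resolutions of simple modules of Temperley--Lieb algebras of type B\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct explicit bases of all simple modules of the graded Temperley--Lieb algebra of type B over an arbitrary field, and we determine exactly which of them admit a BGG resolution. Every simple module is obtained from the cell modules by a finite tower of explicit resolutions. We also compute all graded extension groups between cell modules and simple modules.
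\end{abstract}

\section*{Introduction}

The Temperley--Lieb algebra of type B, or \emph{blob algebra}, arose in the work of Martin and Saleur on statistical mechanics \cite{MaSa}. Its decomposition numbers were found by Martin and Woodcock in characteristic zero \cite{MaWo} and by Cox, Graham and Martin in positive characteristic \cite{CGM}. Plaza and Ryom-Hansen realised it as a graded cellular quotient $\B_d$ of a Khovanov--Lauda--Rouquier (KLR) algebra \cite{PlRH}, and the graded decomposition numbers were then computed by Plaza \cite{Pla} and by Libedinsky and Plaza \cite{LiPl}. Over a field of characteristic zero, Michailidis \cite{Mic} gave a basis of each simple module and showed that each has a Bernstein--Gelfand--Gelfand (BGG) resolution, that is, a resolution by direct sums of cell modules. In this paper we settle both problems over an arbitrary field.

Fix a field $F$ of characteristic $p\ge0$, an integer $e\ge3$ and a bicharge $(\kappa_1,\kappa_2)$ with $0<\rho:=\kappa_2-\kappa_1<e$. The cell modules $\Delta(\la)$ and the simple modules $L(\la)$ are indexed by the bipartitions $((1^{\la_1}),(1^{\la_2}))$ of $d$. We identify such a bipartition with the integer $\la=\rho+\la_1-\la_2$, and write $\Lambda_d$ for the set of these integers. The module $\Delta(\la)$ has a basis $\{\psi_\TT\}$ indexed by the paths from $\rho$ to $\la$ with $d$ steps $\pm1$. The multiples of $e$ are called walls. We state our results for $\la>0$ and put $\ell(\la)=\lfloor\la/e\rfloor$. The results for $\la\le0$ are their mirror images under $x\mapsto e-x$.

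\begin{thmA}
The simple module $L(\la)$ has a homogeneous basis consisting of the images of the elements $\psi_\TT$ such that
\begin{enumerate}
\item $\TT$ does not visit $0$, and
\item for every $i\ge0$, the last multiple of $ep^i$ visited by $\TT$, if there is one, is at most $\la$.
\end{enumerate}
\end{thmA}

For $p=0$ only $i=0$ is considered, and we recover \cite[Theorem A]{Mic}. The second theorem of \cite{Mic} is false in every positive characteristic, and we can say exactly when it fails.

\begin{thmB}
The simple module $L(\la)$ has a BGG resolution if and only if
\[
\binom{\ell(\la)+s}{s}\neq0\ \text{ in }F\qquad\text{for all integers }\ 0\le s\le\frac{\min\{\la_1,\la_2\}}{e}.
\]
Otherwise $L(\la)$ is not even the cokernel of a map between direct sums of cell modules.
\end{thmB}

Thus for $p>0$ and a fixed $\la$ with $\ell(\la)>0$, there is no BGG resolution once $d$ is large. The next theorem provides a replacement which applies to every simple module. Put $\cN_0(\la)=\{\la\}$. For $j\ge1$ let $\cN_j(\la)$ be the set of $\nu\in\Lambda_d$ with $\nu\equiv\pm\la \pmod{2e}$ and $\ell(\nu)=\ell(\la)+j$, except that $\cN_j(\la)=\emptyset$ when $\la$ is a wall and $j\ge2$. Modules indexed by integers outside $\Lambda_d$ are zero.

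\begin{thmC}
Let $p>0$ and let $\ell(\la)=\sum_r a_rp^r$ be the expansion in base $p$. There are quotients
\[
\Delta(\la)\twoheadrightarrow E_0(\la)\twoheadrightarrow E_1(\la)\twoheadrightarrow\cdots,\qquad E_r(\la)=L(\la)\ \text{ for }p^r>\ell(\la),
\]
with the following properties.
\begin{enumerate}
\item $E_r(\la)$ has the basis described in Theorem A, with (2) imposed only for $i\le r$.
\item $E_0(\la)$ has a BGG resolution with $j$th term $\bigoplus_{\nu\in\cN_j(\la)}\Delta(\nu)\langle j\rangle$.
\item If $a_r=0$ then $E_{r+1}(\la)=E_r(\la)$. Otherwise there is an exact sequence
\[
\cdots\to E_r(\la+2es_2)\to E_r(\la+2es_1)\to E_r(\la)\to E_{r+1}(\la)\to0,
\]
where $s_{2n}=np^{r+1}$ and $s_{2n+1}=np^{r+1}+(p-a_r)p^r$.
\end{enumerate}
\end{thmC}

A BGG resolution computes the extension groups between cell modules and the resolved module. We compute these groups for all simple modules. Define polynomials $P_s(t)$, depending on $\la$, by
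\[
\sum_{s\ge0}P_s(t)z^s=\prod_{r\,:\,a_r\neq0}\frac{1+tz^{(p-a_r)p^r}}{1-t^2z^{p^{r+1}}},
\]
where the product is $1$ if $p=0$. We write $\ext$ for extensions in the category of graded modules.

\begin{thmD}
For all $\nu\in\Lambda_d$ and $j\in\ZZ$,
\[
\sum_{i\ge0}\dim\ext^i_{\B_d}\bigl(\Delta(\nu),L(\la)\langle j\rangle\bigr)\,t^i=
\begin{cases}t^jP_s(t)&\text{if $j\ge0$ and $\nu\in\cN_j(\la+2es)$ with $s\ge0$,}\\0&\text{otherwise.}\end{cases}
\]
\end{thmD}

It follows that the tower in Theorem C involves no more cell modules than the extension groups force (Corollary \ref{minimal}).

We now describe the closest earlier work. Bowman, Norton and Simental constructed characteristic-free bases and BGG resolutions of unitary simple modules \cite{BNS}. Bowman, Hazi and Norton resolved the simple module labelled by the identity in diagrammatic Hecke categories \cite{BHN}. In our setting these results concern the fundamental alcove, $\ell(\la)=0$. For two-column partitions in type A, de Boeck, Evseev, Lyle and Speyer \cite{dBELS} found a set of tableaux which labels a basis of the simple module and gives its graded character. The paths in Theorem A and the reflections in Lemma \ref{reflect} are the type B form of their combinatorics. The submodule structure of cell modules in type A was recently determined by Martin, Sen\'ecal and Spencer \cite{MSS}.

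Our proofs use the Temperley--Lieb subalgebra discovered by Libedinsky and Plaza \cite{LiPl}, and a case of the Ringel self-duality of Schur algebras due to Erdmann and Henke \cite{ErHe}. We prove both in the form that we need. The $SL_2$-modules behind Theorem C have the characters considered by Lusztig in \cite{Lus}, and extension groups for $SL_2$ were computed recursively by Parker \cite{Par}.

Section 1 contains the combinatorics and Section 2 recalls the algebra. In Section 3 we classify the homomorphisms between cell modules and resolve $E_0(\la)$. Section 4 relates the degree zero part of a Morita equivalent algebra to $SL_2$. Theorem A is proved in Section 5, and Theorems B, C and D in Section 6.

\section{Combinatorics of tableaux and paths}

\subsection{Paths and alcove geometry}
After exchanging the two components if necessary, we may assume that $2\le\rho\le e-1$. We call the elements of $\Lambda_d=\{\rho-d,\rho-d+2,\dots,\rho+d\}$ \textsf{weights}. A standard tableau of shape $\la$ is identified with the \textsf{path} $\rho=\TT(0),\dots,\TT(d)=\la$ whose $k$th step is $+1$ or $-1$ according as $k$ lies in the first or the second component. Deleting the last step gives the path $\TT\dn$.

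The \textsf{walls} are the multiples of $e$, the \textsf{alcoves} are the open intervals between them, and $(0,e)$ is the \textsf{fundamental alcove}. The \textsf{length} $\ell(\la)$ of an integer $\la$ is the number of walls in the closed interval between $\rho$ and $\la$. Two integers are \textsf{linked} if $\la\equiv\pm\nu\pmod{2e}$. We write $\nu\lhd\la$ if they are linked and $\ell(\nu)>\ell(\la)$. For each $j\ge1$ there are two integers $\nu\lhd\la$ of length $\ell(\la)+j$ if $\la$ lies in an alcove, one on each side of the fundamental alcove. There is one if $\la$ is a wall. Two weights belong to the same \textsf{family} if they are equal, or if they have positive length, lie on the same side of the fundamental alcove and are congruent modulo $2e$.

The node in row $r$ of component $m$ has residue $\kappa_m+1-r\in\ZZ/e\ZZ$. So a $k$th step from $x$ to $x+\sigma$ has residue $\kappa_1+\frac12(\rho-k+1-\sigma x)$. This formula has the following consequences.
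\begin{itemize}
\item Two paths have the same residue sequence if and only if they are related by successive reflections of final segments in the walls at which these segments start.
\item The residues of the two possible last steps into $\la$ differ by $\pm\la$ modulo $e$. This pair of residues depends only on the linkage class of $\la$, and steps of equal residue start at linked points.
\end{itemize}
A step has degree $1$ if it leaves a wall in the direction of $\rho$, degree $-1$ if it reaches a wall while moving towards $\rho$, and degree $0$ otherwise. The \textsf{degree} of a path is the sum of the degrees of its steps.

The \textsf{initial path} $\TT^\la$ alternates between $\rho$ and $\rho-1$ for $2\min\{\la_1,\la_2\}$ steps and then runs straight to $\la$. Its residue sequence is denoted by $\ui^\la$. At each time it is as close to $\rho-\frac12$ as a path ending at $\la$ can be. Let $\la^\inn$ and $\la^\out$ be the integers $\la\pm1$ respectively nearer to and further from $\rho-\frac12$. Then $\TT^\la\dn=\TT^{\la^\inn}$. For paths $\sS,\TT$ ending at $\la$, we say that $\sS$ lies \textsf{inside} $\TT$ if $\sS(k)$ is weakly between $\TT^\la(k)$ and $\TT(k)$ for all $k$.

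\begin{conv}
No argument below distinguishes between the two sides of the fundamental alcove. When a side must be chosen, we treat positive weights.
\end{conv}

\begin{lem}\label{count}
Let $\mu\in\Lambda_d$ and $\la\in\ZZ$, and consider the paths with residue sequence $\ui^\mu$.
\begin{enumerate}
\item They have non-negative degree, and those of degree zero end in the family of $\mu$.
\item The number of those ending at $\la$ equals the number of those which have degree zero and end at some $\nu\unlhd\la$. It is non-zero if and only if $\mu\unlhd\la$.
\item If $\mu\unlhd\la$ and $\ell(\mu)-\ell(\la)\le1$, then exactly one ends at $\la$, and it has degree $\ell(\mu)-\ell(\la)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell(\mu)=0$ the only such path is $\TT^\mu$. Let $\mu=Ne+h$ with $N\ge1$ and $0\le h<e$, and put $n=N-1$. The paths in question follow $\TT^\mu$ up to the wall $e$, make $n$ straight runs from wall to wall, and finish with a straight run of $h$ steps. The walls visited form a \textsf{walk} $1=M_0,\dots,M_n$ in units of $e$. The degree is the number of runs across the fundamental alcove, plus one if $h>0$ and the final run starts towards $\rho$. Hence the degree is zero exactly when the walk is positive and the endpoint is $M_ne+h$. This proves (1).

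Let $\beta_n(M)$ be the number of positive walks ending at $M$. An integer linked with $\mu$ is uniquely of the form $\la=ke\pm h$ with $k\equiv N\pmod2$. The paths ending at $\la$ correspond to all walks ending at $k$. By the reflection principle there are $\sum_{M\ge1+|k-1|}\beta_n(M)$ of these. For $M\ge1$ with $M\equiv N\pmod 2$, the inequality $M\ge1+|k-1|$ is equivalent to $Me+h\unlhd\la$. This proves (2). The path in (3) is $\TT^\mu$ or its reflection in the first or the last wall that it meets.
\end{proof}

In particular, if $\mu\in\Lambda_d$ and $\mu\lhd\la$ then $\la\in\Lambda_d$.

\subsection{Signed expansions}
Put $e_{-1}=1$ and $e_i=ep^i$ for $i\ge0$. If $p=0$, we instead put $e_i=\infty$ for $i\ge1$, with $0$ as its only multiple. An \textsf{expansion} of an integer $\la$ is a finitely supported sequence $\bc=(c_0,c_1,\dots)$ of integers with
\[
e_{i-1}\mid c_i,\qquad |c_i|<e_i,\qquad \textstyle\sum_ic_i=\la .
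\]
Its \textsf{norm} is $\|\bc\|=\sum_i|c_i|$, and the norm determines all the $|c_i|$. A positive integer $\la$ has exactly one expansion of norm $\la$, and its other expansions have larger norm.

\begin{lem}\label{digits}
Distinct expansions of the same integer have distinct norms. If $\bb$ and $\bb'$ are expansions of $\la-1$ and $\la+1$ with the same norm, then there is a $j\ge0$ such that $b_i=b_i'$ for $i>j$ and $\sum_{i>j}b_i=\la$.
\end{lem}

\begin{proof}
Let $\bb\neq\bb'$ have the same norm, let $\Omega=\{i: b_i\ne b_i'\}$ and let $j=\max\Omega$. Half the difference of their sums is $\sum_{i\in\Omega}b_i'$. Its absolute value is at least $e_{j-1}-\sum_{0\le i<j}(e_i-e_{i-1})=1$, and equality forces $\Omega=\{0,\dots,j\}$. This proves the first claim. In the second claim equality holds, so $b_i'=-b_i$ for $i\le j$, and we average the two sums.
\end{proof}

A path is \textsf{positive} if it does not visit $0$. Let $\TT$ be a positive path ending at $\la$. Let $u_i$ be the last multiple of $e_i$ which it visits, with $u_i=0$ if there is none. Thus $u_{-1}=\la$. After its last visit to a multiple of $e_i$, or throughout if there is none, the path stays at distance less than $e_i$ from $u_i$. Hence
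\[
\bc(\TT)=(u_{i-1}-u_i)_{i\ge0}
\]
is an expansion of $\la$. We write $\|\TT\|$ for its norm. Note that
\begin{equation}\label{admissible}
u_0,\dots,u_r\le\la\iff c_0,\dots,c_r\ge0 .
\end{equation}
Indeed, if $u_{i-1}<u_i$ then $\la<u_{i-1}+e_{i-1}\le u_i$, and the other implication is clear. Let $\cP_d(\bc)$ be the set of positive paths with $d$ steps and expansion $\bc$.

\begin{lem}\label{reflect}
Let $\bc,\bc'$ be expansions of positive integers with $\|\bc\|=\|\bc'\|$. There is a bijection $\cP_d(\bc)\to\cP_d(\bc')$ which preserves $\|\TT\dn\|$. Moreover, $\cP_d(\bc)\ne\emptyset$ if and only if $\|\bc\|\in\Lambda_d$.
\end{lem}

\begin{proof}
The last non-zero entry, say $c_k$, is positive in both expansions. So we may assume that $\bc'$ is obtained by negating $c_0,\dots,c_i$ for some $i<k$. For $\TT\in\cP_d(\bc)$ we have $u_i=\sum_{j>i}c_j\ge e_i$. Reflect in $u_i$ the part of $\TT$ after its last visit to $u_i$. This involution preserves positivity, negates $c_0,\dots,c_i$ and fixes the other entries. If it changes $\TT$, then it acts on $\TT\dn$ by the same rule, so it preserves $\|\TT\dn\|$. For the last claim take $\bc'$ with non-negative entries, and note that $\|\TT^\nu\|=\nu$ for every positive weight $\nu$.
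\end{proof}

The numbers $u_i$ of $\TT$ are obtained from those of $\TT\dn$ by resetting $u_i$ to $\la$ whenever $e_i\mid\la$. So $\bc=\bc(\TT)$ depends only on $\la$ and $\bb=\bc(\TT\dn)$. We call $\bc$ the \textsf{successor} of $\bb$ at $\la$ and write $\bb\to\bc$. By Lemma \ref{reflect} this is defined for each expansion $\bb$ of a positive weight $\la\pm1\in\Lambda_{d-1}$ with $\|\bb\|\in\Lambda_{d-1}$. In the situation of Lemma \ref{digits}, the numbers $u_i$ of $\bb$ and $\bb'$ agree for $i\ge j$, and $e_j\mid\la$. Therefore
\begin{equation}\label{same}
\text{expansions of $\la-1$ and $\la+1$ with equal norms have the same successor at $\la$.}
\end{equation}

\section{The blob algebra}

\subsection{Definition and basic properties}

\begin{defin}
The \textsf{blob algebra} $\B_d$ has generators $\se(\ui)$ for $\ui\in(\ZZ/e\ZZ)^d$, together with $y_1,\dots,y_d$ and $\psi_1,\dots,\psi_{d-1}$. The $\se(\ui)$ are orthogonal idempotents with sum $1$. The $y_r$ commute with each other and with the $\se(\ui)$. The element $\psi_r$ commutes with $y_s$ for $s\ne r,r+1$ and with $\psi_s$ for $|r-s|>1$. The remaining KLR relations are $\psi_r\se(\ui)=\se(s_r\ui)\psi_r$ and
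\begin{align}
(\psi_ry_{r+1}-y_r\psi_r)\se(\ui)&=(y_{r+1}\psi_r-\psi_ry_r)\se(\ui)=\delta_{i_r,i_{r+1}}\se(\ui),\label{slide}\\
\psi_r^2\se(\ui)&=\begin{cases}0&\text{if }i_r=i_{r+1},\\ \pm(y_{r+1}-y_r)\se(\ui)&\text{if }i_r=i_{r+1}\pm1,\\ \se(\ui)&\text{otherwise,}\end{cases}\label{quad}\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})\se(\ui)&=\begin{cases}\pm\se(\ui)&\text{if }i_r=i_{r+2}=i_{r+1}\pm1,\\0&\text{otherwise.}\end{cases}\notag
\end{align}
Finally, for $r=1$, and for $r=2$ when $i_2=i_1+1$, we impose $y_r\se(\ui)=0$ if $i_r\in\{\kappa_1,\kappa_2\}$ and $\se(\ui)=0$ otherwise.
\end{defin}

For $\rho\le e-2$ this is the algebra of \cite{PlRH,HMP,Mic}, up to sign conventions. For adjacent charges, that is for $\rho=e-1$, the relation of \cite{Mic} that $\se(\ui)=0$ whenever $i_2=i_1+1$ would kill the idempotent of a standard tableau. We have therefore used the definition of \cite{BCHM}. We do not treat $e=2$.

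The algebra is graded by $\deg\se(\ui)=0$ and $\deg y_r=2$, with $\deg\psi_r\se(\ui)=-2,1,0$ in the three cases of \eqref{quad}. Our shifts are $(Y\langle j\rangle)_i=Y_{i-j}$. The anti-involution $*$ fixes the generators, and it defines the graded duality $\circledast$ on modules.

Let $w$ be the permutation taking a standard tableau $\sS$ to another one $\TT$ of the same shape. It has length $\frac12\sum_k|\sS(k)-\TT(k)|$. It has no decreasing subsequence of length three, so its reduced expressions differ only by commutations, and the corresponding product $\psi_w$ of generators is well defined. Put $\ep_\la=\se(\ui^\la)$. For $\TT=w\TT^\la$ put $\psi_\TT=\psi_w\ep_\la$, which has degree $\deg\TT$, and put $\psi_{\sS\TT}=\psi_\sS\psi_\TT^*$. The length formula gives
\begin{equation}\label{inside}
\psi_\TT=\psi_w\psi_\sS\qquad\text{if $\sS$ lies inside $\TT=w\sS$.}
\end{equation}

\begin{thm}[{\cite{PlRH}, \cite[Sections 1--2]{BCHM}}]\label{basis}
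Over $F$, and also over $\ZZ$, the elements $\psi_{\sS\TT}$, for pairs of paths with a common endpoint in $\Lambda_d$, form a graded cellular basis of $\B_d$.
\end{thm}

This is the case $\underline h=(1,1)$ of the basis theorem of \cite{BCHM}. It implies that $\se(\ui)=0$ unless $\ui$ is the residue sequence of a path. By Lemma \ref{count}, $\B_d\ep_\la$ is spanned by the $\psi_\TT$ of shape $\la$ and by basis elements of shapes $\mu\rhd\la$. So we may take $\unlhd$ as the cell order, and $\B_d$ is quasi-hereditary. The cell module $\Delta(\la)$ is the largest quotient of $\B_d\ep_\la$ killed by all $\ep_\mu$ with $\mu\rhd\la$. It has basis $\{\psi_\TT\}$ and simple head $L(\la)$. We shall use its universal property:
\begin{equation}\label{univ}
\text{if $\ep_\mu Y=0$ for all $\mu\rhd\la$, then }\Hom(\Delta(\la),Y)\cong\ep_\la Y.
\end{equation}
Since $\ep_\la\Delta(\la)$ is one-dimensional, $\End\Delta(\la)=F$ and $y_r\psi_{\TT^\la}=0$ in $\Delta(\la)$ for all $r$.

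\subsection{A non-negative grading}
Let $f=\sum_{\la\in\Lambda_d}\ep_\la$ and $A=f\B_df$. The ideal generated by $f$ contains every basis element, so $Y\mapsto fY$ is a graded Morita equivalence. By Lemma \ref{count}(1), $A$ is non-negatively graded. Its degree zero part $A_0=A/A_{>0}$ is spanned by the $\psi_{\sS\TT}\in A$ with $\deg\sS=\deg\TT=0$. Hence $A_0$ is a product of algebras $A_0^\cX$, one for each family $\cX$.

Define the quotient $E(\la)$ of $\Delta(\la)$ by
\[
fE(\la)=f\Delta(\la)/(f\Delta(\la))_{>0}=A_0\otimes_Af\Delta(\la).
\]
The algebra $A_0$ is cellular and quasi-hereditary. Its standard modules are the $fE(\la)$, and its simple modules are the $fL(\la)$. If $\ell(\la)=0$ then $fE(\la)$ is one-dimensional, so $E(\la)=L(\la)$.

\section{Homomorphisms between cell modules}

Homomorphisms between cell modules were constructed in \cite{MaWo,CGM,Mic}. We need to know that there are no others in any characteristic, so we give an independent treatment.

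\subsection{Restriction}
Let $\res$ denote restriction along the natural map $\B_{d-1}\to\B_d$. We ignore grading shifts when restricting.

\begin{lem}\label{branch}
There is an exact sequence $0\to\Delta(\la^\inn)\to\res\Delta(\la)\to\Delta(\la^\out)\to0$. The first map sends $\psi_{\TT\dn}$ to $\psi_\TT$ when $\TT(d-1)=\la^\inn$. The second sends $\psi_\TT$ to $\psi_{\TT\dn}$ when $\TT(d-1)=\la^\out$.
\end{lem}

\begin{proof}
For $\mu\in\{\la^\inn,\la^\out\}\cap\Lambda_{d-1}$, let $\sS_\mu$ be $\TT^\mu$ followed by a step to $\la$. It lies inside every path $\TT$ with $\TT(d-1)=\mu$. So $\psi_\TT=\psi_{\TT\dn}\psi_{\sS_\mu}$ by \eqref{inside}. For $\nu\in\Lambda_{d-1}$ we have $\ep_\nu\psi_\TT=0$ unless $\nu\unlhd\TT(d-1)$. Since $\ell(\la^\inn)\le\ell(\la^\out)$, we may apply \eqref{univ} to $\psi_{\sS_{\la^\inn}}$, and this gives the first map. Applying \eqref{univ} to $\psi_{\sS_{\la^\out}}$ in the cokernel identifies the cokernel with $\Delta(\la^\out)$.
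\end{proof}

For a module $Y$, let $Y_{(i)}$ and $Y_{(j,i)}$ be the sums of the spaces $\se(\ui)Y$ over the sequences ending in $i$ and in $(j,i)$ respectively. These are modules for $\B_{d-1}$ and $\B_{d-2}$.

\subsection{Classification of homomorphisms}

\begin{prop}\label{homs}
Let $\la,\nu\in\Lambda_d$. If $\nu\unlhd\la$, then $\Hom(\Delta(\nu),\Delta(\la))$ is spanned by an injective map of degree $\ell(\nu)-\ell(\la)$. Otherwise it is zero.
\end{prop}

\begin{proof}
We first prove, by induction on $d$, that these spaces have dimension at most one and that their non-zero elements are injective. This is clear for $d=0$. We begin with two facts about $y_d$, which commutes with $\B_{d-1}$.
\begin{enumerate}
\item[(a)] If $\la$ lies in an alcove, then $\res\Delta(\la)=\Delta(\la^\inn)\oplus\Delta(\la^\out)$ and $y_d$ acts as zero.
\item[(b)] If $\la$ is a wall, then the kernel of $y_d$ on $\Delta(\la)$ is $\Delta(\la^\inn)$.
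\end{enumerate}
In (a) the last residue separates the two summands, and neither has a non-zero endomorphism of positive degree. In (b), $y_d$ kills the generator $\psi_{\TT^\la}$ of $\Delta(\la^\inn)$ and acts as zero on the quotient. So it induces a map $\Delta(\la^\out)\to\Delta(\la^\inn)$. If $\la^\out\in\Lambda_{d-1}$, then some space $\Delta(\la)_{(i,i)}$ is non-zero. If $y_d$ vanished on it, then $\psi_{d-1}$ would be surjective on it by \eqref{slide}, which contradicts \eqref{quad}. So the induced map is non-zero, and it is injective by induction. This proves (b).

Now let $\varphi\colon\Delta(\nu)\to\Delta(\la)$ be non-zero. Then $\ep_\nu\Delta(\la)\neq0$, so $\nu\unlhd\la$. Note that $\varphi$ is determined by its restriction to $\Delta(\nu^\inn)$, which contains $\psi_{\TT^\nu}$.

Suppose that $\nu$ is a wall. By (b), $\varphi$ maps $\Delta(\nu^\inn)$ to $\Delta(\la^\inn)$. Induction gives the bound on the dimension, and shows that $\ker\varphi\cap\ker y_d=0$. As $y_d$ is nilpotent and preserves $\ker\varphi$, the map $\varphi$ is injective.

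Suppose that $\nu$ lies in an alcove. Let $i$ and $j$ be the residues of the steps from $\nu^\inn$ and $\nu^\out$ to $\nu$. Each of $\Delta(\la)_{(i)}$ and $\Delta(\la)_{(j)}$ is a cell module or zero. Induction gives the bound on the dimension, and shows that $\varphi$ is injective on $\Delta(\nu^\inn)$. If $\varphi$ is not injective, then by induction $\nu^\out\in\Lambda_{d-1}$ and $\varphi$ vanishes on $\Delta(\nu^\out)$. We show that this is impossible.

The image $Y$ of $\varphi$ would satisfy $Y=Y_{(i)}\cong\Delta(\nu^\inn)$. Hence $Y_{(j,i)}\ne0$ and $\psi_{d-1}Y_{(j,i)}\subseteq Y_{(j)}=0$. By \eqref{quad} and (a), we get $i=j\pm1$ and $y_{d-1}Y_{(j,i)}=0$. So exactly one of $\nu^\inn,\nu^\out$ is a wall. If it is $\nu^\inn$, then $Y_{(j,i)}=Y$. This contradicts (b), because $(\nu^\inn)^\out=\nu\in\Lambda_{d-2}$.

So $\nu^\out$ is a wall. Then $\Delta(\la)_{(j,i)}$, which contains $Y_{(j,i)}$, is the cell module of $\B_{d-2}$ with weight $\la$. Moreover $\Delta(\la)_{(i,j)}=\Delta(\omega)$ for a wall $\omega=\la\pm1$. Consider the $\B_{d-2}$-homomorphism
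\[
\psi_{d-1}\colon\Delta(\la)_{(j,i)}\longrightarrow\Delta(\omega).
\]
Its image is killed by $y_{d-1}$, by \eqref{slide} and (a). So the image lies in the cell module $\Delta(\omega^\inn)$ by (b). The map is non-zero. If $\omega=\la^\out$, this follows from \eqref{inside}. If $\omega=\la^\inn$, it follows because $\psi_{d-1}^2$ acts on $\Delta(\omega)$ as $\pm y_{d-1}$, which is non-zero by (b). By induction the map is injective, yet it kills $Y_{(j,i)}$. This contradiction completes the induction.

It remains to construct the maps. Let $\nu\lhd\la$ with $\ell(\nu)=\ell(\la)+1$. By Lemma \ref{count}, $\ep_\nu\Delta(\la)$ is spanned by a vector of degree one. The submodule it generates is proper, so it is killed by $\ep_\la$. It is killed by every other $\ep_\mu$ with $\mu\rhd\nu$, since $\ep_\mu\Delta(\la)=0$. So \eqref{univ} gives a non-zero map of degree one. The general case follows by composing these injective maps.
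\end{proof}

\subsection{A characteristic-free resolution}
For $\nu\unlhd\la$ we regard $\Delta(\nu)\langle\ell(\nu)-\ell(\la)\rangle$ as a submodule of $\Delta(\la)$. By Proposition \ref{homs} these submodules are nested according to $\unlhd$. Put
\[
C_j(\la)=\bigoplus_{\nu\in\cN_j(\la)}\Delta(\nu)\langle j\rangle .
\]
Define $C_{j+1}(\la)\to C_j(\la)$ by letting its component $\Delta(\nu)\to\Delta(\mu)$ be the inclusion if $\mu>0$, and minus the inclusion if $\mu\le0$.

\begin{thm}\label{bggE}
The complex $C_\bullet(\la)$ is a resolution of $E(\la)$. Moreover $[\Delta(\la)]=\sum_{\nu\unlhd\la}[E(\nu)]$ in the ungraded Grothendieck group.
\end{thm}

\begin{proof}
Let $Z_\nu\subseteq f\Delta(\la)$ be the image of $(f\Delta(\nu))_0$. It is an $A_0$-submodule isomorphic to $fE(\nu)$, and it lies in degree $\ell(\nu)-\ell(\la)$. Distinct linked weights of equal length lie in different families. So the sum of the $Z_\nu$ is direct, and by Lemma \ref{count}(2) it is all of $f\Delta(\la)$. This gives the second claim. In the same way $f\Delta(\mu)=\bigoplus_{\nu\unlhd\mu}Z_\nu$ for each $\mu\unlhd\la$.

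Hence $fC_\bullet(\la)$ is a direct sum over $\nu$ of $Z_\nu$ tensored with a sequence of vector spaces. For $\nu=\la$ this sequence is $F$ in degree zero. For $\nu\ne\la$ it is $0\to F\to F^2\to\dots\to F^2\to F\to0$, with no terms $F^2$ if $\la$ is a wall or $\nu\in\cN_1(\la)$. Each map has rank one, and consecutive maps compose to zero by the choice of signs. So these sequences are exact.
\end{proof}

For $\la\ge0$ let $\oD(\la)$ be the quotient of $\Delta(\la)$ by its submodule $\Delta(-\la)$. Thus $\oD(0)=0$. For $\la>0$ we have $\ell(-\la)=\ell(\la)+1$, so $E(\la)$ is a quotient of $\oD(\la)$.

\begin{lem}\label{branchbar}
For $\la>0$, Lemma \ref{branch} induces an exact sequence
\[
0\to\oD(\la^\inn)\to\res\oD(\la)\to\oD(\la^\out)\to0 .
\]
\end{lem}

\begin{proof}
If $-\la\notin\Lambda_d$, then $-\la\pm1\notin\Lambda_{d-1}$ and there is nothing to prove. Otherwise $\Delta(-\la)\to\Delta(\la)$ induces injective maps $\Delta(-\mu)\to\Delta(\mu)$ for $\mu=\la\pm1$. In an alcove this follows from (a), as the steps $\mu\to\la$ and $-\mu\to-\la$ have the same residue. On a wall it follows from (b), as $(-\la)^\inn=-\la^\inn$. By Proposition \ref{homs}, the images of these maps are the submodules defining $\oD(\mu)$.
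\end{proof}

\section{The degree zero subalgebra}

\subsection{Temperley--Lieb algebras}
Let $\TL_n$ be the Temperley--Lieb algebra of type A with loop parameter $-2$. Let $I_m$ be its ideal spanned by the diagrams with at most $m$ through strands. Let $\mu=Ne+h\in\Lambda_d$ with $N\ge1$ and $0\le h<e$. Put $n=N-1$, $x_M=Me+h$, $\ep=\ep_\mu$ and $D=\ep A_0\ep$. Let $J_m$ be the ideal of $D$ spanned by the basis elements of shapes $x_M$ with $M\le m+1$. For non-adjacent charges, the isomorphism below is due to Libedinsky and Plaza \cite{LiPl}; see also \cite[Section 3.1]{HMP}.

\begin{prop}\label{TL}
There is an isomorphism $\TL_n\to D$ which maps each $I_m$ onto $J_m$.
\end{prop}

\begin{proof}
Let $d_0<\dots<d_n$ be the times at which $\TT^\mu$ meets a wall. Each of the $n$ blocks of steps between these times has the same residue sequence $(i,i-1,\dots,i-e+1)$. For $1\le a<n$ put $U_a=(-1)^e\psi_w\ep\in D$, where $w$ exchanges the blocks $a$ and $a+1$.

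\emph{Step 1: the $U_a$ generate $D$.} Let $m=n-2j\ge0$ and $M=m+1$. Let $\TT_j$ be the degree zero path whose walk alternates between $1$ and $2$ for $2j$ steps and then rises to $M$. We claim that
\begin{equation}\label{ups}
U_1U_3\cdots U_{2j-1}\in\gamma\,\psi_{\TT_j\TT_j}+J_{m-2}\qquad\text{with }\gamma\ne0.
\end{equation}
Interleave the first two blocks of $\ui^\mu$ as $(i,i,i-1,i-1,\dots)$, and do the same to the next $j-1$ pairs of blocks. Call the result $\uj$, and let $v$ be the permutation undoing the interleaving. The product in \eqref{ups} is $\pm\psi_v\Psi\psi_v^*$, where
\[
\Psi=\psi_{d_0+1}\psi_{d_0+3}\cdots\psi_{d_{2j}-1}\se(\uj)
\]
has degree $-2ej$.

A path with residue sequence $\uj$ follows $\TT^\mu$ to the wall $e$ and makes $ej$ excursions of two steps from it. It then continues as in Lemma \ref{count}, with $m$ runs from wall to wall. An excursion through $e-1$ has degree $1$, and one through $e+1$ has degree $-1$. So the path has degree at least $-ej$. In the case of equality it ends at some $x_{M'}$ with $1\le M'\le M$, and exactly one such path $\sZ$ ends at $x_M$. Hence $\Psi$ is a multiple of $\psi_{\sZ\sZ}$ plus terms of shapes $x_{M'}\rhd x_M$. These further terms annihilate $\Delta(x_M)$.

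Let $\sZ'$ be obtained from $\sZ$ by making all the excursions through $e-1$. Then $\Psi\psi_{\sZ'}=\psi_\sZ\ne0$ in $\Delta(x_M)$ by \eqref{inside}. So the coefficient of $\psi_{\sZ\sZ}$ is non-zero. Also $\psi_v\psi_\sZ=\psi_{\TT_j}$ by \eqref{inside}, and \eqref{ups} follows.

Every positive walk ending at $M$ is obtained from that of $\TT_j$ by successively turning valleys into peaks. By \eqref{inside}, each such move multiplies the corresponding basis vector by some $\pm U_a$. As $U_a^*=U_a$, induction on $m$ shows that $J_m$ is spanned by products of the $U_a$ which contain a factor $U_1U_3\cdots U_{2j'-1}$ with $j'\ge j$.

\emph{Step 2: the relations.} We use the following theorem of Kleshchev, Mathas and Ram \cite[Section 4]{KMR}, twisted by their sign automorphism. Take a vector in a module for the KLR algebra, over any commutative ring, whose residue sequence consists of $n$ blocks as above. Suppose that it is killed by all $y_r$, and by all $\psi_r$ with $r,r+1$ in the same block. Then the operators $1+U_a$ satisfy the Coxeter relations of $\mathfrak S_n$ on the space which they generate from this vector.

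Apply this to the image of $\ep$ in $\B_d\ep/\B_dA_{>0}\ep$, whose $\ep$-weight space is $D$. The hypotheses hold because $y_r\ep\in A_{>0}$, and because $s_r\ui^\mu$ is not the residue sequence of a path when $r,r+1$ lie in one block. We obtain a homomorphism $s_a\mapsto1+U_a$ from the group algebra of $\mathfrak S_n$ to $D$. It is defined over $\ZZ$, and by Step 1 it is surjective over every field.

For $n\ge3$ we claim that it kills the antisymmetriser of $\mathfrak S_3$. It is enough to check this in $\B_{d_3}$, for the weight $4e$. By Theorem \ref{basis} we may work over $\mathbb Q$. In that case $\dim D=1^2+2^2=5$. The trivial representation factors through $D$, since $U_1$ lies in the proper ideal $J_1$. So the kernel is spanned by the antisymmetriser, as claimed.

The quotient of $F\mathfrak S_n$ by this antisymmetriser is $\TL_n$, with generators $s_a-1$. Both $\TL_n$ and $D$ have dimension $\sum_M\beta_n(M)^2$, so they are isomorphic. Since $I_m$ is generated by $U_1U_3\cdots U_{2j-1}$, Step 1 shows that it maps onto $J_m$.
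\end{proof}

Now let $\mu$ be the largest weight in its family $\cX$. Thus $\cX$ consists of the $x_M$ with $1\le M\le N$ and $M\equiv N\pmod2$. Let $G=SL_2$ over $F$, with natural module $V$. We write $\sV(m)$, $\sH(m)$ and $\sL(m)$ for the Weyl, dual Weyl and simple modules of highest weight $m$. For standard facts about $G$ we refer to \cite{Jan}.

Put $\mathbb T=V^{\otimes n}\oplus F$ if $n$ is even and positive, and $\mathbb T=V^{\otimes n}$ otherwise. Let $R=\End_G(\mathbb T)$. The Temperley--Lieb diagrams form a cellular basis of $R$, and the cell modules are the spaces $\Hom_G(\mathbb T,\sH(m))$ \cite{AST}. Here we identify left and right modules by the anti-involution. Every indecomposable tilting module of highest weight $m\le n$ with $m\equiv n\pmod 2$ is a summand of $\mathbb T$. So $R$ has $|\cX|$ simple modules.

\begin{prop}\label{morita}
The algebra $A_0^\cX$ is Morita equivalent to $R$, and $fE(x_M)$ corresponds to $\Hom_G(\mathbb T,\sH(M-1))$.
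\end{prop}

\begin{proof}
We show that $R$ is an idempotent truncation of $A_0^\cX$, compatibly with the chains of cell ideals. This suffices: the two algebras have the same number of simple modules, and each cell layer is a direct sum of copies of its cell module. If $n$ is odd or zero, this is Proposition \ref{TL}.

Let $n>0$ be even and put $\ep'=\ep_{x_1}$. Both $R$ and $(\ep+\ep')A_0(\ep+\ep')$ have the form
\[
\begin{pmatrix}\TL_n&W\\W'&F\end{pmatrix},
\]
where $W$ and $W'$ have dimension $\beta_n(1)$ and multiplication is a bimodule isomorphism $W\otimes W'\to I_0$. By the Krull--Schmidt theorem, $W$ and $W'$ are the left and right cell modules with no through strands. These have only scalar endomorphisms, because they restrict to standard modules of the quasi-hereditary algebra $\TL_{n-1}$. So the two isomorphisms $W\otimes W'\to I_0$ agree after rescaling. They determine the products $W'\otimes W\to F$ by associativity.
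\end{proof}

If $p=0$ then $R$ is semisimple, so $E(\la)=L(\la)$ for all $\la$. For the rest of this section let $p>0$.

\subsection{Passing to Weyl modules}
Fix $q=p^k>d+1$, so that $q>N$. Let $\cC$ be the highest weight category of finite-dimensional $G$-modules with all weights in $[2-q,q-2]$. For $1\le M<q$ put $\sV_M=\sV(q-1-M)$ and $\sL_M=\sL(q-1-M)$. The next result is a form of the Ringel self-duality of \cite{ErHe}. We include a proof because we need to follow the labels.

\begin{prop}\label{functor}
There is an exact functor $\cF$ from $\cC$ to $A_0^\cX$-modules with the following properties. If $x_M\in\cX$, then $\cF\sV_M=fE(x_M)$, $\cF\sL_M=fL(x_M)$, and
\[
\Ext^i_G(\sV_M,Y)\cong\Ext^i_{A_0}(\cF\sV_M,\cF Y)\qquad\text{for all }Y\in\cC\text{ and }i\ge0 .
\]
If $x_M\notin\cX$, then $\cF\sV_M=0$.
\end{prop}

\begin{proof}
Let $G_k$ be the $k$th Frobenius kernel and $T$ the diagonal torus. Projective and injective $G_kT$-modules coincide, so there is a triangulated stable category of $G_kT$-modules.

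\emph{Step 1: restriction identifies $\cC$ with the category of $G_kT$-modules with weights in $[2-q,q-2]$.} The latter are the modules of an algebra $\mathcal S'$ generated by weight idempotents $1_m$ and divided powers $\xi_\pm^{(a)}$ with $a<q$. The category $\cC$ is the module category of a generalised Schur algebra $\mathcal S$ of dimension $\sum_{m=0}^{q-2}(m+1)^2$. Higher divided powers act as zero on $\cC$, so $\mathcal S'$ maps onto $\mathcal S$. Let $0\le m\le q-2$, and work in $\mathcal S'$ modulo all $1_{m'}$ with $|m'|>m$. There $1_{-m}=\xi_-^{(m)}1_m\xi_+^{(m)}$, and the ideal generated by $1_m$ is spanned by the $\xi_-^{(a)}1_m\xi_+^{(b)}$ with $0\le a,b\le m$. Hence $\dim\mathcal S'\le\dim\mathcal S$, and the two algebras are equal.

\emph{Step 2: $\Hom$ and $\Ext^1$ in $\cC$ can be computed in the stable category.} For $\Ext^1$ this follows from Step 1. Suppose that a non-zero map $Y\to Y'$ in $\cC$ factors through a projective $G_kT$-module. Then so does the corresponding map $F\to Y^*\otimes Y'$. It therefore extends to an embedding of the injective hull of $F$. But this hull has the weight $2q-2$, while the weights of $Y^*\otimes Y'$ are at most $2q-4$.

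\emph{Step 3: an equivalence.} On $\mathbb P^1$ there is an equivariant exact sequence
\[
0\to\mathcal O(-1)\otimes\sH(m-1)\to\mathcal O\otimes\sH(m)\to\mathcal O(m)\to0 .
\]
Twisting by $\mathcal O(-q)$ and taking $H^1$ gives, for $0\le m\le q-2$, an exact sequence
\[
0\to\sV(q-1)\otimes\sH(m-1)\to\sV(q-2)\otimes\sH(m)\to\sV_{m+1}\to0 .
\]
The first term is projective over $G_kT$, as $\sV(q-1)$ is the Steinberg module. So on the stable category the functor $\sV(q-2)\otimes-$ sends $\sH(m)$ to $\sV_{m+1}$. Taking $m=q-2$ shows that this functor is an equivalence.

The module $\mathbb T$ is filtered by modules $\sH(m)$. By Steps 1 and 2, its image is stably isomorphic to a module $\sP\in\cC$ with a Weyl filtration, and
\[
\End_G(\sP)\cong R,\qquad\Hom_G(\sP,\sV_{m+1})\cong\Hom_G(\mathbb T,\sH(m)),\qquad\Ext^1_G(\sP,\sV_{m+1})\cong\Ext^1_G(\mathbb T,\sH(m))=0 .
\]
The kernel of a projective cover of $\sP$ in $\cC$ has a Weyl filtration. So the cover splits and $\sP$ is projective.

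Let $\cF$ be $\Hom_G(\sP,-)$ followed by the equivalence of Proposition \ref{morita}. It is exact and has the stated values on Weyl modules. It sends simple modules to simple modules or zero, and every simple module arises. Counting shows that $\cF\sL_M\neq0$ for all $x_M\in\cX$, so $\cF\sL_M=fL(x_M)$. For $x_M\in\cX$, the minimal projective resolution of $\sV_M$ in $\cC$ involves only the covers of modules $\sL_{M'}$ with $M'\le M$ and $M'\equiv M\pmod 2$. These covers are summands of $\sP$. This gives the last isomorphism, since extension groups in $\cC$ agree with those over $G$.
\end{proof}

\subsection{The modules $E_r(\la)$}
Write $[r]$ for the $r$th Frobenius twist. We recall (see \cite{Erd,Par}) that $\sV(p-1+pm)\cong\sL(p-1)\otimes\sV(m)^{[1]}$, and that for $0\le b\le p-2$ and $m\ge0$ there is an exact sequence
\begin{equation}\label{weyl}
0\to\sL(p-2-b)\otimes\sV(m-1)^{[1]}\to\sV(b+pm)\to\sL(b)\otimes\sV(m)^{[1]}\to0,
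\end{equation}
where $\sV(-1)=0$. For $1\le M<q$ and $0\le r\le k$, write $M=M'+p^rM''$ with $0\le M'<p^r$, and put
\[
\sE^r_M=\sL(p^r-1-M')\otimes\sV(p^{k-r}-1-M'')^{[r]}.
\]
Put $\sE^r_M=0$ for $M\ge q$. Then $\sE^0_M=\sV_M$ and $\sE^k_M=\sL_M$. Let $r<k$ and let $a_r$ be the $r$th digit of $M$ in base $p$. We use Steinberg's tensor product theorem. If $a_r=0$ then $\sE^r_M=\sE_M^{r+1}$. Otherwise \eqref{weyl} with $b=p-1-a_r$ gives an exact sequence
\[
0\to\sE^{r+1}_{M+2(p-a_r)p^r}\to\sE^r_M\to\sE^{r+1}_M\to0 .
\]

For $\la=x_M\in\cX$, define $E_r(\la)$ by $fE_r(\la)=\cF\sE^r_M$. Put $E_r(\la)=L(\la)$ if $r>k$ or $\ell(\la)=0$. Then $E_0(\la)=E(\la)$. If $a_r=0$ then $E_{r+1}(\la)=E_r(\la)$, and otherwise we have an exact sequence
\begin{equation}\label{ses}
0\to E_{r+1}\bigl(\la+2e(p-a_r)p^r\bigr)\to E_r(\la)\to E_{r+1}(\la)\to0 .
\end{equation}
Its maps are homogeneous of degree zero, as they come from maps of $A_0$-modules.

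\begin{cor}\label{decomp}
Let $\la\in\Lambda_d$ be positive. In the ungraded Grothendieck group,
\[
[\oD(\la)]=\sum_{\bc}[L(\|\bc\|)],\qquad [E_r(\la)]=\sum_{\bc\,:\,c_0,\dots,c_r\ge0}[L(\|\bc\|)],
\]
where $\bc$ runs over the expansions of $\la$. These modules are multiplicity-free. The statement about $\oD(\la)$ also holds for $p=0$.
\end{cor}

\begin{proof}
The second formula is clear if $r\ge k$ or $\ell(\la)=0$, and we use descending induction on $r$. If $c_0,\dots,c_r\ge0$, then either $c_{r+1}=a_rep^r$, or $a_r\neq0$ and $c_{r+1}=(a_r-p)ep^r$. In the latter case, negating $c_{r+1}$ gives a norm-preserving bijection with the expansions of $\la+2e(p-a_r)p^r$ whose entries up to $c_{r+1}$ are non-negative. So the formula follows from \eqref{ses}.

Let $h$ be the remainder of $\la$ modulo $e$. By Theorem \ref{bggE}, $[\oD(\la)]=[E(\la)]$ if $h=0$, and $[\oD(\la)]=[E(\la)]+[E(\la+2(e-h))]$ otherwise. The two terms correspond in the same way to $c_0=h$ and $c_0=h-e$. This also applies when $p=0$, where $E=L$. The last assertion on multiplicities is Lemma \ref{digits}.
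\end{proof}

These multiplicities are consistent with \cite{CGM,LiPl}. They determine the quotient $E_r(\la)$ of $\oD(\la)$, so it does not depend on $q$.

\section{Bases of simple modules}

We construct a basis of every quotient of $\oD(\la)$. In this section $p\ge0$. The first step is a branching rule.

\begin{lem}\label{resL}
Let $\bc$ be an expansion of a positive weight $\la\in\Lambda_d$, with $\|\bc\|\in\Lambda_d$ and $d\ge1$. Then
\[
[\res L(\|\bc\|)]=\sum_{\bb\to\bc}[L(\|\bb\|)].
\]
\end{lem}

\begin{proof}
By Lemma \ref{reflect}, for each positive $\nu\in\Lambda_{d-1}$ the sets $\cP_{d-1}(\bb)$ with $\|\bb\|=\nu$ have the same non-zero size. Multiplying the coefficient of $[L(\nu)]$ on the right by this size gives the number of $\TT\in\cP_d(\bc)$ with $\|\TT\dn\|=\nu$. By Lemma \ref{reflect} again, the right-hand side depends only on $\|\bc\|$.

Now sum over all expansions $\bc$ of $\la$ with norm in $\Lambda_d$. By Corollary \ref{decomp}, the left-hand sides add up to $[\res\oD(\la)]$ and the right-hand sides to $[\oD(\la-1)]+[\oD(\la+1)]$. These are equal by Lemma \ref{branchbar}. Exactly one expansion has norm $\la$ and the others have larger norm. So the lemma follows by descending induction on the norm.
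\end{proof}

\begin{thm}\label{quotients}
Let $\la\in\Lambda_d$ be positive and let $Q$ be a quotient of $\oD(\la)$. The images of the elements $\psi_\TT$, where $\TT$ is positive and $L(\|\TT\|)$ is a composition factor of $Q$, form a basis of $Q$.
\end{thm}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By Lemma \ref{branchbar} there is an exact sequence
\[
0\to Q_{\la^\inn}\to\res Q\to Q_{\la^\out}\to0,
\]
where $Q_\mu$ is a quotient of $\oD(\mu)$. Call an expansion $\bc$ of $\la$ \emph{present} if $L(\|\bc\|)$ is a composition factor of $Q$. By Corollary \ref{decomp} and Lemma \ref{resL},
\begin{equation}\label{present}
[Q_{\la-1}]+[Q_{\la+1}]=\sum_{\bb}[L(\|\bb\|)],
\end{equation}
where $\bb$ runs over the expansions of $\la\pm1$ whose successor is present.

Let $\bb$ be an expansion of a positive weight $\mu=\la\pm1$ with $\|\bb\|\in\Lambda_{d-1}$. We claim that $L(\|\bb\|)$ occurs in $Q_\mu$ if and only if the successor of $\bb$ is present. Let $\mu'$ be the other neighbour of $\la$. If $L(\|\bb\|)$ does not occur in $\oD(\mu')$, the claim is immediate from \eqref{present}. Otherwise $\mu'$ has an expansion $\bb'$ of the same norm, and $\bb,\bb'$ have the same successor by \eqref{same}. So the multiplicity of $L(\|\bb\|)$ in \eqref{present} is $2$ if this successor is present, and $0$ if not. Both $Q_\mu$ and $Q_{\mu'}$ are multiplicity-free, so the claim follows.

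By the claim and induction, $Q_\mu$ has a basis consisting of the images of the $\psi_{\TT\dn}$, where $\TT$ is positive, $\TT(d-1)=\mu$ and $\bc(\TT)$ is present. By Lemma \ref{branch}, the corresponding elements $\psi_\TT$ form a basis of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $Q=L(\la)$. We have $\|\TT\|=\la$ if and only if all entries of $\bc(\TT)$ are non-negative. By \eqref{admissible}, this is condition (2) of the theorem.
\end{proof}

\section{BGG resolutions of simple modules}

\subsection{Existence of BGG resolutions}

\begin{proof}[Proof of Theorem B]
If $L(\la)=E(\la)$, then Theorem \ref{bggE} gives a BGG resolution. Conversely, suppose that $L(\la)$ is the cokernel of a map $C_1\to C_0$, not necessarily graded, between direct sums of cell modules. Apply the right exact functor $A_0\otimes_Af(-)$. It sends $\Delta(\nu)$ to $fE(\nu)$ and $L(\la)$ to $fL(\la)$. By Proposition \ref{homs}, a component between different cell modules has positive degree, so it becomes zero. The other components are scalars. Hence $L(\la)$ is a direct sum of modules $E(\nu)$, which forces $L(\la)=E(\la)$.

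It remains to decide when $L(\la)=E(\la)$. If $p=0$ or $\ell(\la)=0$, this always holds and the binomial coefficients are non-zero. Otherwise let $r$ be minimal with $a_r\ne0$, and put $s_*=(p-a_r)p^r$. This is the smallest of the numbers $(p-a_i)p^i$ with $a_i\ne0$. By \eqref{ses}, $L(\la)=E(\la)$ if and only if $\la+2es_*\notin\Lambda_d$. This is equivalent to $es_*>\min\{\la_1,\la_2\}$. Finally, $s_*$ is the least $s$ for which adding $s$ to $\ell(\la)$ in base $p$ produces a carry. By Kummer's theorem, it is the least $s$ with $p\mid\binom{\ell(\la)+s}{s}$.
\end{proof}

\begin{eg}
Let $e=4$, $\kappa=(0,2)$, $d=10$ and $\la=((1^6),(1^4))$, which is the wall $4$. Then $\dim\Delta(4)=210$ and $\dim\Delta(-4)=45$, so $\dim E(4)=165$. If $p\ne2$, then $L(4)=E(4)$ has a BGG resolution. If $p=2$, it has none. In that case Theorem A discards the one positive path which visits $8$, and $\dim L(4)=164$.
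\end{eg}

\subsection{The tower of resolutions}

\begin{proof}[Proof of Theorem C]
The modules $E_r(\la)$ were constructed in Section 4. If $p^r>\ell(\la)$ then $a_i=0$ for all $i\ge r$, so $E_r(\la)=L(\la)$. Part (1) follows from Theorem \ref{quotients}, Corollary \ref{decomp} and \eqref{admissible}. Part (2) is Theorem \ref{bggE}. For part (3), let $a_r\ne0$. The $r$th digit of $\ell(\la)+2s_n$ is $a_r$ for even $n$, and $p-a_r$ for odd $n$. So \eqref{ses} gives exact sequences
\[
0\to E_{r+1}(\la+2es_{n+1})\to E_r(\la+2es_n)\to E_{r+1}(\la+2es_n)\to0
\]
for all $n\ge0$. Splicing them gives the resolution.
\end{proof}

\subsection{Extension groups}

\begin{proof}[Proof of Theorem D]
\emph{Step 1: reduction to $A_0$.} Apply $A_0\otimes_A-$ to a finite graded projective resolution of $f\Delta(\nu)$. The result splits by internal degree as $\bigoplus_jX_j\langle j\rangle$, where each $X_j$ is a bounded complex of projective $A_0$-modules. For an $A_0$-module $Y$ placed in degree zero,
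\[
\ext^i_A(f\Delta(\nu),Y\langle j\rangle)=\Hom_{D^b(A_0)}(X_j,Y[i]).
\]
Take for $Y$ a costandard module $fE(\mu)^\circledast$ of $A_0$. By the dual of Theorem \ref{bggE}, $E(\mu)^\circledast$ has a coresolution with $i$th term $\bigoplus_{\nu'\in\cN_i(\mu)}\Delta(\nu')^\circledast\langle-i\rangle$. So the left-hand side is one-dimensional if $i=j\ge0$ and $\nu\in\cN_j(\mu)$, and it is zero otherwise.

Injective $A_0$-modules have costandard filtrations. Hence $\Hom(X_j,Y[i])=0$ for all injective $Y$ and all $i\ne j$, which means that $X_j\cong Y_j[j]$ for a module $Y_j$. This module has no first extensions with costandard modules, so it has a standard filtration. The sections are the $fE(\mu)$ with $\nu\in\cN_j(\mu)$, each occurring once. These weights $\mu$ have the same length, so they lie in different families and the filtration splits. Therefore
\[
\ext^i_{\B_d}(\Delta(\nu),L(\la)\langle j\rangle)\cong\bigoplus_{\mu\,:\,\nu\in\cN_j(\mu)}\Ext^{i-j}_{A_0}(fE(\mu),fL(\la)).
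\]
Only weights $\mu\unlhd\la$ in the family of $\la$ contribute, and at most one of them occurs in the sum. If $p=0$ or $\ell(\la)=0$, the factor of $A_0$ for this family is semisimple and the theorem follows. Otherwise let $M=\ell(\la)$ and $\mu=\la+2es\in\Lambda_d$ with $s\ge0$. By Proposition \ref{functor} it remains to show that
\begin{equation}\label{poincare}
\sum_i\dim\Ext^i_G(\sV_{M+2s},\sL_M)\,t^i=P_s(t).
\end{equation}

\emph{Step 2: the computation for $G$.} Let $B^-$ be the negative Borel subgroup. By duality and Kempf's vanishing theorem,
\[
\Ext^i_G(\sV_{M+2s},\sL_M)\cong\Ext^i_{B^-}(\sL_M,F_{q-1-M-2s}).
\]
The right-hand side is computed in the category of graded modules over the divided power algebra
\[
\Gamma=\bigotimes_{r\ge0}F[\xi_r]/(\xi_r^p),\qquad\xi_r=\xi_-^{(p^r)},\quad\deg\xi_r=p^r.
\]
If the highest weight vector of $\sL_M$ is placed in degree zero, its dimension is the number of generators of degree $s$ in the $i$th term of a minimal free resolution of $\sL_M$. The digits of $q-1-M$ are $p-1-a_r$ for $r<k$. So Steinberg's tensor product theorem gives
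\[
\sL_M\cong\bigotimes_{r<k}F[\xi_r]/(\xi_r^{p-a_r})\otimes\bigotimes_{r\ge k}F[\xi_r]/(\xi_r).
\]
Its minimal resolution is the tensor product of those of the factors. The factors with $r\ge k$ do not contribute, because $s<q$. A factor with $r<k$ and $a_r=0$ is free. A factor with $a_r\neq0$ has the periodic minimal resolution whose maps are alternately multiplication by $\xi_r^{p-a_r}$ and by $\xi_r^{a_r}$. Its Poincar\'e series is $(1+tz^{(p-a_r)p^r})/(1-t^2z^{p^{r+1}})$. This proves \eqref{poincare}.
\end{proof}

Starting from $L(\la)$, substitute the resolutions of Theorem C into one another, adding homological degrees, until only cell modules remain. Let $m_i(\nu,j)$ be the number of copies of $\Delta(\nu)\langle j\rangle$ obtained in homological degree $i$. This is only a count, and we do not assert that these cell modules form a single complex.

\begin{cor}\label{minimal}
We have $m_i(\nu,j)=\dim\ext^i(\Delta(\nu),L(\la)\langle j\rangle)$. In any graded resolution of $L(\la)$ by modules with cell filtrations, the $i$th term contains $\Delta(\nu)\langle j\rangle$ at least $m_i(\nu,j)$ times.
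\end{cor}

\begin{proof}
The lengths of the weights in Theorem C(3) are congruent modulo $p^r$, so they share the digits $a_0,\dots,a_{r-1}$. The generating functions of the successive resolutions therefore multiply to $\sum_sP_s(t)z^s$. The first claim now follows from Theorem C(2) and Theorem D.

If $C_\bullet$ is a resolution by modules with cell filtrations, then $\ext^i(L(\la),\Delta(\nu)^\circledast\langle j\rangle)$ is a subquotient of the space of degree zero maps $C_i\to\Delta(\nu)^\circledast\langle j\rangle$. The dimension of that space is the multiplicity of $\Delta(\nu)\langle j\rangle$ in $C_i$. Since $L(\la)$ is self-dual, this extension group is isomorphic to $\ext^i(\Delta(\nu),L(\la)\langle j\rangle)$.
\end{proof}

\end{document}
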